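\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\pBn{{\partial\Bn}}
\newcommand\bn{{B^n}}
\newcommand\pbn{{\partial\bn}}
\newcommand\cH{\mathcal H}
\newcommand\bH{\mathbf H}

\begin{document}

\title[A short proof of uniqueness]{A short proof of uniqueness of the $H$-harmonic Moebius invariant inner product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Blaschke and Engli\v s that, up to a constant factor, the hyperbolic-harmonic functions on the real unit ball carry only one Moebius invariant semi-inner product. All its coefficients are read off from the binomial series.
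\end{abstract}

\maketitle

\section{Introduction}
Denote by $\bn$ the open unit ball of $\RR^n$, $n\ge2$, and by $\pbn$ the unit sphere. For each $a\in\bn$, the formula
\begin{equation}\label{phi}
\phi_a(x):=\frac{a|x-a|^2+(1-|a|^2)(a-x)}{1-2\,x\cdot a+|x|^2|a|^2}
\end{equation}
defines a smooth involution of the closed ball which preserves $\pbn$ and sends $0$ to~$a$. Together with $O(n)$, these maps generate the Moebius group~$G$. A function $f$ on $\bn$ is $H$-harmonic if
$$ (1-|x|^2)\Delta f(x)+2(n-2)\,x\cdot\nabla f(x)=0. $$
This is the Laplace equation of the hyperbolic metric, whose isometry group is~$G$. Thus $G$ acts on $H$-harmonic functions by composition.

For holomorphic functions, invariance under automorphisms singles out the Dirichlet semi-inner product; see Arazy and Fisher~\cite{AF} for the disc and Zhu~\cite{Zh} for the complex ball. Stoll \cite[p.~180]{St} asked for an $H$-harmonic analogue when $n>2$. An invariant semi-inner product was constructed by Blaschke, Engli\v s and Youssfi~\cite{BEY}, and its uniqueness was proved by Blaschke and Engli\v s~\cite{BE}. The proof in \cite{BE} evaluates a double integral of a zonal harmonic in terms of hypergeometric functions, derives from it a recurrence for the unknown coefficients, and identifies the solution by means of the existence theorem of~\cite{BEY}.

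One can also approach the problem through the intertwining operators of the spherical principal series, determined by Johnson and Wallach~\cite{JW}. The quickest such route known to us is the spectrum generating method of Branson, \'Olafsson and {\O}rsted~\cite{BOO}; see \cite[Section~3]{Ho} for a worked example. There one passes to conformal vector fields, expresses them through commutators with the spherical Laplacian, and obtains a two-term recurrence after checking that certain projections do not vanish. On the CR sphere, Branson, Fontana and Morpurgo \cite[Proposition~A.1]{BFM} find the corresponding spectrum by following monomials of highest order.

The proof given here consists of one change of variables and one binomial expansion. It uses no zonal harmonics, hypergeometric identities or Lie algebras, and it is independent of the existence theorem. No integral has to be evaluated and no recurrence has to be solved. We borrow from \cite{BOO} the idea of pairing harmonics of two different degrees, and from the holomorphic proofs the idea of comparing Taylor coefficients in~$a$. Our test functions are the familiar highest weight harmonics $w^m$, where $w=x_1+ix_2$. What makes the argument short is that, for $a$ in the $x_1x_2$-plane, the part of $w\circ\phi_a$ holomorphic in $t=a_1-ia_2$ is just $-w/(1-tw)$, exactly as on the disc.

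Section~\ref{prelim} recalls the expansion needed to state the theorem. The two calculations are made in Section~\ref{calc}, and the theorem is proved in Section~\ref{uniq}. Section~\ref{holo} shows that the same proof works for holomorphic functions.

\section{Notation and preliminaries}\label{prelim}
Functions are complex-valued, and $(s)_k:=s(s+1)\cdots(s+k-1)$, with $(s)_0:=1$. We write $d\sigma$ for the normalized surface measure on $\pbn$, and $\spr{\cdot,\cdot}_\pbn$ and $\|\cdot\|_\pbn$ for the inner product and norm of $L^2(\pbn,d\sigma)$.

Restricting the homogeneous harmonic polynomials of degree $m$ to $\pbn$ gives the space $\cH^m$ of spherical harmonics. These spaces are mutually orthogonal \cite[Chapter~5]{ABR}. Let $\bH^m$ consist of the functions continuous on $\overline\bn$ and $H$-harmonic on $\bn$ whose boundary values lie in~$\cH^m$. The following facts are standard \cite[Chapter~6]{St}. Each $p\in\cH^m$ is the boundary value of exactly one $f\in\bH^m$, and for $0\le r\le1$ the function $\zeta\mapsto f(r\zeta)$ on $\pbn$ is a multiple of~$p$. Every $H$-harmonic function $h$ has a unique expansion
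\begin{equation}\label{exp}
h=\sum_{m=0}^\infty h_m,\qquad h_m\in\bH^m,
\end{equation}
converging locally uniformly in~$\bn$.

If $h$ is moreover continuous on $\overline\bn$, then
\begin{equation}\label{proj}
\spr{h_m,p}_\pbn=\spr{h,p}_\pbn\qquad\text{for all }p\in\cH^m.
\end{equation}
Indeed, \eqref{exp} and orthogonality give $\spr{h_m(r\,\cdot),p}_\pbn=\spr{h(r\,\cdot),p}_\pbn$ for $r<1$, and we let $r\to1$.

\section{Preparatory calculations}\label{calc}
For $x\in\pbn$ the denominator in \eqref{phi} equals $|x-a|^2$, so
\begin{equation}\label{bdry}
\phi_a(x)=a+J_a(x)(a-x),\qquad\text{where}\quad J_a(x):=\frac{1-|a|^2}{|x-a|^2}.
\end{equation}

\begin{lemma}\label{change}
For $f,g$ continuous on $\pbn$ and $a\in\bn$,
$$ \int_\pbn f\;\overline{g\circ\phi_a}\,d\sigma=\int_\pbn(f\circ\phi_a)\,\overline g\,J_a^{n-1}\,d\sigma. $$
\end{lemma}

\begin{proof}
By \eqref{bdry}, $\phi_a$ agrees on $\pbn$ with the inversion of center $a$ and radius $\sqrt{1-|a|^2}$, followed by the reflection through the point~$a$. It therefore stretches all tangent vectors at $x$ by the factor $J_a(x)$, and its Jacobian on $\pbn$ is~$J_a^{n-1}$. Substitute $x\mapsto\phi_a(x)$ on the left and use $\phi_a\circ\phi_a=\mathrm{id}$.
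\end{proof}

From now on we put
\begin{equation}\label{wat}
w:=x_1+ix_2,\qquad a=(a_1,a_2,0,\dots,0),\qquad t:=a_1-ia_2.
\end{equation}

\begin{lemma}\label{coef}
Let $m,k,s\ge0$ be integers. For $|t|\le\frac13$, the integral
$$ \int_\pbn(w\circ\phi_a)^m\,\overline w^{\,m+k}\,J_a^s\,d\sigma $$
is an absolutely convergent power series in $t$ and $\bar t$, whose coefficient at $t^k\bar t^{\,0}$ is
$$ (m+s)_k\,\frac{(-1)^m}{k!}\int_\pbn|w|^{2m+2k}\,d\sigma. $$
\end{lemma}

\begin{proof}
Since $2\,x\cdot a=tw+\bar t\overline w$ and $w(a)=\bar t$, formula \eqref{bdry} gives on $\pbn$
$$ J_a=\frac{1-t\bar t}{1-tw-\bar t\overline w+t\bar t},\qquad w\circ\phi_a=\bar t+J_a\,(\bar t-w). $$
As $|w|\le1$ and $2|t|+|t|^2\le\frac79$, the geometric series expands both functions in powers of $t$ and $\bar t$, absolutely and uniformly on~$\pbn$. We may thus multiply out and integrate term by term. The terms free of $\bar t$ are found by formally setting $\bar t=0$, which turns $J_a$ into $1/(1-tw)$ and $w\circ\phi_a$ into $-w/(1-tw)$. The integrand then becomes
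$$ \frac{(-w)^m\,\overline w^{\,m+k}}{(1-tw)^{m+s}}=(-1)^m\sum_{j=0}^\infty\frac{(m+s)_j}{j!}\,t^j\,w^{m+j}\,\overline w^{\,m+k}, $$
and the term $j=k$ gives the assertion.
\end{proof}

\section{Uniqueness}\label{uniq}
As in \cite{BE}, we consider the rotation invariant semi-norms on $H$-harmonic functions given in terms of \eqref{exp} by
\begin{equation}\label{norm}
\|f\|^2=\sum_{m=0}^\infty c_m\|f_m\|_\pbn^2,\qquad 0\le c_m<\infty,
\end{equation}
where the sum may be infinite. The functions of finite semi-norm form a vector space containing every~$\bH^m$, with semi-inner product $\spr{f,g}=\sum_m c_m\spr{f_m,g_m}_\pbn$. The semi-norm is called Moebius invariant if $\|f\circ\phi\|=\|f\|$ for all $H$-harmonic $f$ and all $\phi\in G$. The example found in \cite{BEY} is
$$ \|f\|_\circ^2:=\sum_{m=1}^\infty\frac{(n-1)_m}{\Gamma(m)}\|f_m\|_\pbn^2. $$

\begin{theorem}[Blaschke and Engli\v s \cite{BE}]\label{main}
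Let $n\ge2$. Every Moebius invariant semi-norm \eqref{norm} satisfies $\|\cdot\|^2=\frac{c_1}{n-1}\|\cdot\|_\circ^2$.
\end{theorem}

\begin{proof}
Fix integers $m,k\ge0$, and keep the notation~\eqref{wat}. The powers of $w$ are homogeneous harmonic polynomials, so there are $f\in\bH^m$ and $g\in\bH^{m+k}$ with boundary values $w^m$ and~$w^{m+k}$. The functions $f\circ\phi_a$ and $g\circ\phi_a$ are continuous on $\overline\bn$ and, by invariance, have finite semi-norm. Polarization and $\phi_a\circ\phi_a=\mathrm{id}$ give
$$ \spr{f\circ\phi_a,g}=\spr{f,g\circ\phi_a}. $$
Each of $f$ and $g$ has a single component, so by \eqref{proj} this says that
$$ c_{m+k}\spr{f\circ\phi_a,g}_\pbn=c_m\spr{f,g\circ\phi_a}_\pbn, $$
or, by Lemma~\ref{change},
$$ c_{m+k}\int_\pbn(w\circ\phi_a)^m\,\overline w^{\,m+k}\,d\sigma
 =c_m\int_\pbn(w\circ\phi_a)^m\,\overline w^{\,m+k}\,J_a^{n-1}\,d\sigma. $$
The coefficients at $t^k\bar t^{\,0}$ on the two sides must agree (apply $\partial^k/\partial t^k$ at $t=0$). They are given by Lemma~\ref{coef} with $s=0$ and $s=n-1$. Cancelling the nonzero factor $\frac{(-1)^m}{k!}\int_\pbn|w|^{2m+2k}\,d\sigma$, we obtain
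\begin{equation}\label{key}
(m)_k\,c_{m+k}=(m+n-1)_k\,c_m.
\end{equation}
For $m=0$ and $k=1$ this gives $c_0=0$. For $m=1$ it gives
$$ c_{k+1}=\frac{(n)_k}{k!}\,c_1=\frac{c_1}{n-1}\,\frac{(n-1)_{k+1}}{\Gamma(k+1)}\qquad\text{for all }k\ge0, $$
which proves the theorem.
\end{proof}

\begin{remark}
It is enough to assume invariance on real-valued functions, because \eqref{norm} satisfies $\|u+iv\|^2=\|u\|^2+\|v\|^2$ for real $u$ and~$v$.
\end{remark}

\section{The holomorphic case}\label{holo}
Let now $\Bn$ be the unit ball of $\CC^n$, $n\ge1$, and let $\varphi_a$ be its involutive automorphism exchanging $0$ and $a$ \cite[Section~2.2]{Ru}. Consider a semi-norm $\|f\|^2=\sum_m c_m\|f_m\|_\pBn^2$ on holomorphic functions which is invariant under all~$\varphi_a$. Here $f_m$ is the homogeneous Taylor component of degree~$m$, and \eqref{proj} holds with the same proof. The Jacobian of $\varphi_a$ on $\pBn$ is the invariant Poisson kernel $J_a^n$, where now $J_a(z):=(1-|a|^2)/|1-\sum_jz_j\overline{a_j}|^2$; see \cite[Theorem~3.3.8]{Ru}. So Lemma~\ref{change} holds with the exponent $n$ in place of $n-1$.

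For $w:=z_1$ and $a=(\bar t,0,\dots,0)$ we have
$$ J_a=\frac{1-t\bar t}{(1-tw)(1-\bar t\overline w)},\qquad w\circ\varphi_a=\frac{\bar t-w}{1-tw}. $$
Setting $\bar t=0$ again produces $1/(1-tw)$ and $-w/(1-tw)$, so Lemma~\ref{coef} is unchanged. The proof of Theorem~\ref{main} therefore yields \eqref{key} with $n$ in place of $n-1$, whence $c_0=0$ and $c_m=\frac{c_1}n\,(n)_m/\Gamma(m)$ for $m\ge1$. The monomials are orthogonal on $\pBn$, with $\|z^\alpha\|_\pBn^2=\alpha!/(n)_{|\alpha|}$ \cite[Section~1.4]{Ru}. For $f=\sum_\alpha f_\alpha z^\alpha$ we conclude that
$$ \|f\|^2=\frac{c_1}n\sum_\alpha|\alpha|\,\frac{\alpha!}{|\alpha|!}\,|f_\alpha|^2, $$
so $\|\cdot\|$ is a multiple of the Dirichlet semi-norm.

\end{document}
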